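\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rel}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Parallel forms and the $\ddbar$-lemma of J. Cao and M. P\u aun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent Let $X$ be a compact K\"ahler manifold of dimension $n$. A smooth $(n,q)$-form on $X$ which is $\dbar$-closed and $\partial$-exact is also $\dbar$-exact. One way to see this is to note that a class in $H^q(X,K_X)$ is determined by its \emph{periods}, that is, by its integrals against the conjugates of the holomorphic $(n-q)$-forms. Holomorphic forms are closed, so the periods of a $\partial$-exact form vanish by Stokes' formula.
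\smallskip

\noindent In \cite{CP}, Cao and P\u aun extended this statement to forms with logarithmic poles and values in a singular Hermitian line bundle. The purpose of this article is to show that their theorem can be proved by the same argument, provided that periods are taken on all the strata of the polar divisor.

\begin{thm}[{\cite[Theorem 1.1]{CP}}]\label{main}
Let $E+\sum Y_i$ be an snc divisor on a compact K\"ahler manifold $X$ of dimension $n$, and denote by $s_E$ the canonical section of $E$. Consider a holomorphic line bundle $L$ with a singular metric $h_L$ of curvature
$$\ii\,\Theta_{h_L}(L)=\sum q_i[Y_i]+\theta_L,$$
where $0<q_i<1$ and $\theta_L\geq 0$ is smooth. Let $\lambda$ be a smooth, $\dbar$-closed $(n,q)$-form with values in $L+E$. Assume that
\begin{equation}\label{hyp}
\frac{\lambda}{s_E}=D'_{h_L}\beta_1+\theta_L\wedge\beta_2\qquad\text{on } X\setminus\Big(E+\sum Y_i\Big),
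\end{equation}
where $\beta_1,\beta_2$ are $L$-valued forms of types $(n-1,q)$ and $(n-1,q-1)$, with log poles along $E+\sum Y_i$. Then $[\lambda]=0$ in $H^q(X,K_X+L+E)$.
\end{thm}

\noindent The coefficients $q_i$ are rational in \cite{CP}; here they may be real. The main application in \emph{loc.\ cit.} is the following statement, conjectured by Fujino \cite[Conjecture 2.21]{Fuj}. We obtain it as well, and without resolving the singularities of the divisor of $s$.

\begin{thm}[{\cite[Theorem 1.2]{CP}}]\label{fujino}
Let $E$ be an snc divisor on a connected compact K\"ahler manifold $X$, and let $F$ be a line bundle admitting a smooth metric of semi-positive curvature. If $s\in H^0(X,mF)$ is non-zero and does not vanish identically on any lc centre of $(X,E)$, then
$$s\otimes\ :\ H^q(X,K_X+E+F)\longrightarrow H^q\big(X,K_X+E+(m+1)F\big)$$
is injective for all $q$.
\end{thm}

\noindent The original proof of Theorem \ref{main} develops Hodge theory for metrics with conic singularities, and then a de Rham--Kodaira decomposition for conic currents. It concludes by composing Green operators along flags of strata, following Liu--Rao--Wan \cite{LRW}. The subject is revisited, with some simplified arguments, in the survey \cite{Cao}, whose framework is again that of conic Hodge theory and currents. A different proof of Theorem \ref{fujino}, by adjoint ideal sheaves and residues of harmonic forms, is due to Chan--Choi--Matsumura \cite{CCM}, after the plt case in \cite{Mat}. Qing--Sun--Zhou \cite{QSZ} have extended that approach to metrics with transcendental singularities.
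\medskip

\noindent Our proof uses no conic or complete metric, no ramified cover, no Green operator and no Hodge theory for currents. We work with the holomorphic $L$-valued forms which are parallel for the Chern connection. This notion does not involve a K\"ahler metric, and it is obviously stable under restriction. There are three steps.

\smallskip
\noindent $\bullet$ If $E=0$, a class is determined by its periods against parallel forms (Section \ref{parallel}).

\smallskip
\noindent $\bullet$ In general, the periods of the iterated residues define a morphism from the Dolbeault complex of $K_X+E+L$ to a finite-dimensional complex. By the first step and the five lemma, it is a quasi-isomorphism (Section \ref{periods}).

\smallskip
\noindent $\bullet$ Under the hypothesis \eqref{hyp} all the periods vanish, by Stokes' formula (Section \ref{proofs}).

\smallskip
\noindent The second step is the main point, since it replaces the analysis of Green operators by a diagram chase. The only Hodge theory we need is that of a smooth Hermitian line bundle on a compact K\"ahler manifold, as in \cite[Chapters VI and VII]{Dem}.
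\medskip

\noindent No result of the papers cited above is used, but several ideas are borrowed. It is observed in \cite[Section 4]{CP} that the residues of \eqref{hyp} keep the same shape, that they are orthogonal to conic harmonic forms, and that the relevant harmonic forms restrict to the strata. Induction by residue sequences is the strategy of \cite{Mat, CCM}, and our finite-dimensional complex is modelled on the first page of Deligne's weight spectral sequence \cite{Del}. Proposition \ref{lefschetz} is a special case of the hard Lefschetz theorem of Demailly--Peternell--Schneider \cite{DPS}, as refined by Wu \cite{Wu}. We prove it by their weak limit method, which in our situation can be carried out with smooth metrics. The use of complex powers in Lemma \ref{stokes} is classical, cf.\ \cite{Ati}, and Lemma \ref{enoki} is a version of Enoki's argument \cite{Eno}.
\medskip

\noindent The plan of the article is the following.
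\tableofcontents

\section{Some facts about parallel holomorphic forms}\label{parallel}

\subsection{Logarithmic forms and their residues}\label{setting}
We begin by fixing the notation.
\smallskip

\noindent\textbf{Setting.} Let $(X,\omega)$ be a compact K\"ahler manifold of pure dimension $n$. Let $E=E_1+\dots+E_r$ and $Y=\sum Y_i$ be sums of smooth hypersurfaces such that $E+Y$ is a reduced snc divisor. For the sake of induction, $X$, $E_j$ and $Y_i$ may be disconnected or empty. The bundle $(L,h_L)$ is as in Theorem \ref{main}. With the normalisation of \cite{CP}, this means that $X$ is covered by \emph{adapted charts}: unit polydiscs on which $L$ is trivial, $E+Y=(z_1\cdots z_\ell=0)$ and $h_L=e^{-\varphi}$, with
$$\varphi=\varphi_0+\sum_{\nu\leq\ell}a_\nu\log|z_\nu|^2,\qquad \varphi_0\text{ smooth},\qquad \ii\,\ddbar\varphi_0=\theta_L\geq0.$$
Here $a_\nu=0$ if $(z_\nu=0)$ lies in $E$, and $a_\nu=q_i$ if it lies in $Y_i$. We write $D'=\partial-\partial\varphi\wedge$ for $D'_{h_L}$. Singular forms are always differentiated pointwise, outside $E+Y$.
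\smallskip

\noindent Let $I=(j_1,\dots,j_p)$ be an ordered tuple of distinct elements of $\{1,\dots,r\}$. We put $|I|=p$ and call $E_I=E_{j_1}\cap\dots\cap E_{j_p}$ a \emph{stratum}; in particular $E_\emptyset=X$ is a stratum. With the restrictions of $\omega$, $\sum_{j\notin I}E_j$, $Y$ and $(L,h_L)$, the manifold $E_I$ is again in our setting. Thus whatever we prove on $X$ holds on every stratum.
\smallskip

\noindent A form has \emph{log poles along $E+Y$} if it is locally a combination, with smooth coefficients, of wedge products of the $dz_\nu/z_\nu$ ($\nu\leq\ell$), the $dz_\nu$ and the $d\ol z_\nu$. Let $\beta$ be such a form, with values in $L$. If $E_j=(z_1=0)$, we write $\beta=\frac{dz_1}{z_1}\wedge\beta'+\beta''$, where $\beta',\beta''$ have log poles along the other components only. The \emph{residue}
$$\Res_j\beta:=2\pi\ii\,\beta'|_{E_j}$$
is a globally defined form on $E_j$, with log poles along the other components. Since $\partial\varphi$ has no pole along $E_j$, the definition gives
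\begin{equation}\label{rules}
\Res_j\dbar\beta=-\dbar\Res_j\beta,\qquad \Res_jD'\beta=-D'\Res_j\beta,\qquad \Res_j(\theta_L\wedge\beta)=\theta_L\wedge\Res_j\beta.
\end{equation}
The iterated residue $\Res_I:=\Res_{j_p}\circ\dots\circ\Res_{j_1}$ is alternating in $I$, and $\Res_\emptyset$ is the identity.

We denote by $A^q(X,E)$ the space of $L$-valued $(n,q)$-forms with log poles along $E$ only. Multiplication by $s_E$ identifies $\big(A^\bullet(X,E),\dbar\big)$ with the Dolbeault complex of $K_X+E+L$.

\subsection{Parallel forms and a residue formula}

\begin{defn}
We denote by $P^k(X)$ the finite-dimensional space of forms $u\in H^0(X,\Omega^k_X\otimes L)$ such that $D'u=0$ on $X\setminus Y$. Its elements are called parallel forms. For such a form we set $u^\dagger:=\ol u\,e^{-\varphi}$, which is a $(0,k)$-form on $X\setminus Y$ with values in the dual of $L$.
\end{defn}

\noindent We have $P^k(X)=0$ unless $0\leq k\leq n$, and the restriction of a parallel form to a stratum is parallel. For $u\in P^k(X)$ and any smooth $L$-valued form $\beta$ on an open subset of $X\setminus Y$, we have
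\begin{equation}\label{leibniz}
\dbar(\beta\wedge u^\dagger)=\dbar\beta\wedge u^\dagger,\qquad \partial(\beta\wedge u^\dagger)=D'\beta\wedge u^\dagger,\qquad \theta_L\wedge u^\dagger=0.
\end{equation}
The first two equalities express $D'u=0$ and $\dbar u=0$. The third follows by applying $\dbar$ to the equation $\partial u=\partial\varphi\wedge u$. This equation also shows that $\sum a_\nu\frac{dz_\nu}{z_\nu}\wedge u$ is smooth, and therefore
\begin{equation}\label{divisible}
dz_\nu\wedge u\ \text{ is divisible by } z_\nu\ \text{ whenever } (z_\nu=0)\subset Y.
\end{equation}

If $\alpha\in A^{n-k}(X,E)$, then $\alpha\wedge u^\dagger$ is absolutely integrable. Indeed, it is locally bounded by a multiple of $\prod|z_\nu|^{-b_\nu}$, where $b_\nu=1$ along $E$ and $b_\nu=2a_\nu<2$ along $Y$. The next lemma says that $Y$ does not contribute to the residue formula.

\begin{lemma}\label{residue}
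For $u\in P^k(X)$ and $\eta\in A^{n-k-1}(X,E)$ we have
$$\int_X\dbar\eta\wedge u^\dagger=-\sum_j\int_{E_j}\Res_j\eta\wedge u^\dagger.$$
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\eta$ has compact support in an adapted chart. The form $\xi=\eta\wedge u^\dagger$ has type $(n,n-1)$, so $d\xi=\dbar\eta\wedge u^\dagger$ by \eqref{leibniz}. We apply Stokes' formula on the set where $|z_\nu|\geq\ep$ for all $\nu\leq\ell$.

On the face $|z_\nu|=\ep$ we have $dz_\nu\wedge d\ol z_\nu=0$, so only the term of $\xi$ which is free of $d\ol z_\nu$ contributes. Its singularities in the other variables are integrable. If $(z_\nu=0)\subset Y$, this term contains a factor $\ol z_\nu$ by \eqref{divisible}, and the contribution of the face is $O(\ep^{2-2a_\nu})$, which tends to zero. If $(z_\nu=0)\subset E_j$, the contribution tends to $-\int_{E_j}\Res_j\eta\wedge u^\dagger$ by dominated convergence.
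\end{proof}

\subsection{A Lefschetz property}
The following statement is the only place where harmonic forms and the sign of $\theta_L$ are used.

\begin{proposition}[cf.\ \cite{DPS, Wu}]\label{lefschetz}
Every class in $H^q(X,K_X+L)$ contains a form $\omega^q\wedge u$ with $u\in P^{n-q}(X)$.
\end{proposition}

\noindent To prove it we regularise $h_L$. Let $\sigma_i$ be the canonical section of $Y_i$, and let $|\sigma_i|$ be its norm for a fixed smooth metric. For $0<\ep\leq1$, the weights
$$\varphi_\ep:=\varphi+\sum_i q_i\log\Big(1+\frac{\ep}{|\sigma_i|^2}\Big)$$
define smooth metrics $h_\ep$ on $L$, with $h_1\leq h_\ep\leq h_L$. We write $\|\cdot\|_\ep$ for the $L^2$ norm given by $\omega$ and $h_\ep$, and $C$ for various constants independent of $\ep$. Fix $\kappa\in\,]0,1[$ such that $q_i+\kappa<1$ for all $i$.

The function $x\mapsto\log(1+\ep e^{-x})$ is convex with derivative $-\ep/(e^x+\ep)$, and $\ddbar\log|\sigma_i|^2$ is bounded on $X\setminus Y$. As $\theta_L\geq0$, we get
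\begin{equation}\label{curv}
\ii\,\Theta_{h_\ep}(L)\geq-C\sum_i\frac{\ep}{|\sigma_i|^2+\ep}\,\omega\geq-C\ep^\kappa\sum_i|\sigma_i|^{-2\kappa}\,\omega.
\end{equation}
This loss of positivity will be absorbed by a Hardy-type inequality.

\begin{lemma}\label{hardy}
For each $i$ and each smooth $L$-valued $(k,0)$-form $v$ on $X$, we have
$$\int_X|\sigma_i|^{-2\kappa}\,|v|^2_{h_\ep}\,dV_\omega\leq C\big(\|v\|_\ep^2+\|\dbar v\|_\ep^2\big),$$
where $C$ is independent of $v$ and $\ep$.
\end{lemma}

\begin{proof}
If $b<1$ and $f$ is a smooth function with compact support in the unit disc $\DD$, then
\begin{equation}\label{disc}
\int_\DD|f|^2|z|^{-2b}\leq C_b\int_\DD\Big|\frac{\partial f}{\partial\ol z}\Big|^2.
\end{equation}
This follows from H\"older's inequality. Indeed, $|z|^{-2b}$ lies in $L^p(\DD)$ for some $p>1$, while the Sobolev inequality in the plane bounds each Lebesgue norm of $f$ of finite exponent by a multiple of $\|\nabla f\|_{L^2}=2\|\partial f/\partial\ol z\|_{L^2}$.

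By a partition of unity, which accounts for the term $\|v\|_\ep^2$, we may assume that $v$ is supported in a fixed compact subset of an adapted chart. There is nothing to prove if $Y_i$ misses the chart, so let $Y_i=(z_1=0)$. Uniformly in $\ep$, the weight $e^{-\varphi_\ep}$ is comparable to $\prod_\nu(|z_\nu|^2+\ep)^{-a_\nu}$, and the first factor of this product lies between $1/2$ and $|z_1|^{-2q_i}$. We apply \eqref{disc} in the variable $z_1$, with $b=q_i+\kappa$, to each coefficient $f$ of $v$. Then we multiply by the remaining factors and integrate in $z_2,\dots,z_n$. This proves the lemma, because $v$ has type $(k,0)$, so that $\partial f/\partial\ol z_1$ is up to sign a coefficient of $\dbar v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lefschetz}]
Let $\alpha$ be a smooth representative of the class, and let $\alpha_\ep$ be the representative which is harmonic for $\omega$ and $h_\ep$. We can write $\alpha_\ep=\omega^q\wedge u_\ep$, where the $(n-q,0)$-form $u_\ep$ is a constant multiple of $\star\alpha_\ep$. Harmonic forms minimise the norm in their class, and $q_i<1$, so
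$$\|u_\ep\|_\ep^2\leq C\|\alpha\|_\ep^2\leq C\int_X|\alpha|^2_{h_L}dV_\omega<\infty.$$
Recall that $\dbar^\star=-\star D'_{h_\ep}\star$ and $(D'_{h_\ep})^\star=-\star\dbar\,\star$. The first formula gives $D'_{h_\ep}u_\ep=0$. The second, inserted in the Bochner--Kodaira--Nakano identity
$$0=\|(D'_{h_\ep})^\star\alpha_\ep\|_\ep^2+\int_X\big\langle[\ii\,\Theta_{h_\ep}(L),\Lambda_\omega]\alpha_\ep,\alpha_\ep\big\rangle_{h_\ep}dV_\omega$$
and combined with \eqref{curv} and Lemma \ref{hardy}, gives
$$\|\dbar u_\ep\|_\ep^2\leq C\ep^\kappa\big(\|u_\ep\|_\ep^2+\|\dbar u_\ep\|_\ep^2\big).$$
Hence $\|\dbar u_\ep\|_\ep\to0$ as $\ep\to0$.

Since $h_\ep\geq h_1$, the forms $u_\ep$ are bounded and $\dbar u_\ep$ tends to zero for the fixed norm $\|\cdot\|_1$. Along some sequence $\ep\to0$ they converge weakly to a form $u$, which is therefore holomorphic on $X$. On $X\setminus Y$ we have $\partial\varphi_\ep\to\partial\varphi$ locally uniformly, so the equation $\partial u_\ep=\partial\varphi_\ep\wedge u_\ep$ passes to the limit, and $u$ is parallel. Finally, the exact forms $\omega^q\wedge u_\ep-\alpha$ are orthogonal, for $h_1$, to the $h_1$-harmonic forms. The smooth closed form $\omega^q\wedge u-\alpha$ inherits this property, so it is exact.
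\end{proof}

\section{The period map for logarithmic forms}\label{periods}

\noindent In this section we compute the cohomology of $K_X+E+L$ from the parallel forms on the strata.

\begin{defn}
Let $Q^q(X,E)$ be the space of families $c=(c_I)$, alternating in $I$, where $c_I$ is an antilinear functional on $P^{n-|I|-q}(E_I)$. We define $\delta:Q^q(X,E)\to Q^{q+1}(X,E)$ and the period map $\Pi:A^q(X,E)\to Q^q(X,E)$ by
$$(\delta c)_I(u):=(-1)^{|I|+1}\sum_{j\notin I}c_{(I,j)}\big(u|_{E_{(I,j)}}\big),\qquad \Pi(\alpha)_I(u):=\int_{E_I}\Res_I\alpha\wedge u^\dagger.$$
\end{defn}

\noindent We have $\delta^2=0$, because $c_{(I,j,k)}=-c_{(I,k,j)}$. By \eqref{rules} we have $\Res_I\dbar\alpha=(-1)^{|I|}\dbar\Res_I\alpha$, so Lemma \ref{residue}, applied on each stratum, says exactly that
\begin{equation}\label{chain}
\Pi\circ\dbar=\delta\circ\Pi.
\end{equation}

In view of Theorem \ref{fujino} we allow a weight in the periods. For Theorem \ref{main} only the weight $w=1$ is needed. A smooth function $w\geq0$ on $X$ is called \emph{admissible} if, on every stratum, it is positive on a dense subset and satisfies $\dbar w\wedge u^\dagger=0$ for all parallel forms $u$ on that stratum. In this case $\Pi(\dbar w\wedge\alpha)=0$ for all $\alpha$, so
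$$\Pi_w(\alpha):=\Pi(w\alpha)$$
is again a morphism of complexes.

\begin{thm}\label{qis}
For every admissible $w$, and in particular for $w=1$, the map $\Pi_w$ induces isomorphisms
$$H^q(X,K_X+E+L)\simeq H^q\big(Q^\bullet(X,E),\delta\big),\qquad q\geq0.$$
\end{thm}

\begin{proof}
We argue by induction on the number $r$ of hypersurfaces $E_j$, for all $X$ at once.
\smallskip

\noindent $\bullet$ \emph{The case $r=0$.} Here $\delta=0$, and $Q^q(X,0)$ is the antidual of $P^{n-q}(X)$. Consider the maps
$$P^{n-q}(X)\xrightarrow{\ \omega^q\wedge\ }H^q(X,K_X+L)\xrightarrow{\ \Pi_w\ }Q^q(X,0).$$
Their composition corresponds to the sesquilinear form $(v,u)\mapsto\int_Xw\,\omega^q\wedge v\wedge u^\dagger$. This is a non-zero constant times the inner product $\int_Xw\langle v,u\rangle_{h_L}dV_\omega$, so the composition is bijective. The first map is onto by Proposition \ref{lefschetz}. Hence both maps are bijective.
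\smallskip

\noindent $\bullet$ \emph{The inductive step.} Put $E'=E_2+\dots+E_r$ and $E''=E'|_{E_1}$, and let $N^\bullet\subset A^\bullet(X,E)$ be the kernel of $\Res_1$. Define $R:Q^\bullet(X,E)\to Q^\bullet(E_1,E'')$ by $(Rc)_J=c_{(1,J)}$. This map is onto. Its kernel consists of the families with $c_I=0$ whenever $1\in I$, so it is the complex $Q^\bullet(X,E')$. The map $\Res_1$ is onto as well, as we see locally and then by a partition of unity. We obtain a commutative diagram with exact rows
$$\begin{CD}
0@>>>N^\bullet@>>>A^\bullet(X,E)@>{\Res_1}>>A^\bullet(E_1,E'')@>>>0\\
@.@VV{\Pi_w}V@VV{\Pi_w}V@VV{\Pi_w}V@.\\
0@>>>Q^\bullet(X,E')@>>>Q^\bullet(X,E)@>{R}>>Q^\bullet(E_1,E'')@>>>0.
\end{CD}$$
It is a diagram of complexes once we change the sign of both differentials in the right column. The right vertical arrow is a quasi-isomorphism by induction.

The top row comes from an exact sequence of complexes of sheaves of $\mathcal C^\infty_X$-modules. By the Dolbeault lemma, the middle and right complexes are resolutions of the middle and right terms of the adjunction sequence
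$$0\to\cO_X(K_X+E'+L)\to\cO_X(K_X+E+L)\to\cO_{E_1}(K_{E_1}+E''+L)\to0.$$
Hence the left complex is a fine resolution of $\cO_X(K_X+E'+L)$. It contains the Dolbeault resolution of this sheaf, so the inclusion $A^\bullet(X,E')\subset N^\bullet$ is a quasi-isomorphism. The composition of this inclusion with the left vertical arrow is the map $\Pi_w$ of the pair $(X,E')$, which is a quasi-isomorphism by induction. Thus the left vertical arrow is one too, and the five lemma concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fujino}}\label{proofs}

\subsection{The vanishing theorem}
By Theorem \ref{qis}, we only have to compute periods.

\begin{proof}[Proof of Theorem \ref{main}]
The form $\alpha=\lambda/s_E$ is a closed element of $A^q(X,E)$. By \eqref{hyp} and \eqref{rules}, its residues are
$$\Res_I\alpha=(-1)^{|I|}D'\Res_I\beta_1+\theta_L\wedge\Res_I\beta_2.$$
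Lemma \ref{stokes} below, applied on each stratum, shows that $\Pi(\alpha)=0$. By Theorem \ref{qis} the class of $\alpha$ is zero, that is, $[\lambda]=0$.
\end{proof}

\begin{lemma}\label{stokes}
Let $\alpha\in A^q(X,E)$ be equal to $D'\beta_1+\theta_L\wedge\beta_2$ outside $E+Y$, where $\beta_1,\beta_2$ have types $(n-1,q)$ and $(n-1,q-1)$, and log poles along $E+Y$. Then $\int_X\alpha\wedge u^\dagger=0$ for all $u\in P^{n-q}(X)$.
\end{lemma}

\begin{proof}
The form $\xi=\beta_1\wedge u^\dagger$ has type $(n-1,n)$, so $d\xi=\alpha\wedge u^\dagger$ outside $E+Y$, by \eqref{leibniz}. As $\xi$ need not be integrable, we damp it before using Stokes' formula. Let $\rho\leq1$ be the squared norm of the canonical section of $E+Y$ for a smooth metric. If $t\in\CC$ has large real part, then $\rho^t\xi$ extends to a $\mathcal C^1$ form on $X$, and therefore
\begin{equation}\label{mellin}
\int_X\rho^t\,\alpha\wedge u^\dagger=-t\,G(t),\qquad\text{where}\quad G(t):=\int_X\rho^t\,\partial\log\rho\wedge\beta_1\wedge u^\dagger.
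\end{equation}
The form $\partial\log\rho\wedge\beta_1$ has log poles, being a product of two forms with log poles. By a partition of unity, $G(t)$ is thus a finite sum of integrals
$$\int_{\CC^n}f(z,t)\prod_{\nu\leq\ell}\frac{|z_\nu|^{2(t-a_\nu)}}{z_\nu}\,dV(z),$$
where $f$ is smooth, entire in $t$, and supported in a fixed compact set in $z$. Now we have
$$\frac{|z_\nu|^{2(t-a_\nu)}}{z_\nu}=\frac1{t+1-a_\nu}\,\frac{\partial}{\partial\ol z_\nu}\Big(|z_\nu|^{2(t-a_\nu)}\,\frac{\ol z_\nu}{z_\nu}\Big).$$
After one integration by parts in each of $z_1,\dots,z_\ell$, the integral becomes
$$\prod_{\nu\leq\ell}\frac{-1}{t+1-a_\nu}\int_{\CC^n}\frac{\partial^\ell f}{\partial\ol z_1\cdots\partial\ol z_\ell}\,\prod_{\nu\leq\ell}|z_\nu|^{2(t-a_\nu)}\,\frac{\ol z_\nu}{z_\nu}\,dV(z).$$
This expression is holomorphic in $t$ as long as $\Rel t>a_\nu-1$ for all $\nu$. Since $a_\nu<1$, the function $G$ extends holomorphically to a half-plane $\Rel t>-c$ with $c>0$.

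On the other hand, $\alpha\wedge u^\dagger$ is integrable, so the left-hand side of \eqref{mellin} is holomorphic for $\Rel t>0$. The equality \eqref{mellin} therefore holds for all $t>0$, with $G$ replaced by its extension. We let $t\to0$ and conclude by dominated convergence.
\end{proof}

\subsection{Application: Fujino's conjecture}
The lc centres of $(X,E)$ are the connected components of the strata. Hence Theorem \ref{fujino} is the case $Y=0$, $L=F$, $M=mF$ of the next statement. We refer to \cite[Theorem 1.6]{QSZ} for a more general result.

\begin{thm}\label{inj}
In the setting of Subsection \ref{setting}, let $M$ be a line bundle with a smooth metric $h_M$ such that $\ii\,\Theta_{h_M}(M)\leq C\theta_L$ for some constant $C$. Let $s\in H^0(X,M)$ be a section which does not vanish identically on any connected component of a stratum. Then
$$s\otimes\ :\ H^q(X,K_X+E+L)\longrightarrow H^q(X,K_X+E+L+M)$$
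is injective for all $q$.
\end{thm}

\begin{proof}
We use the notations $D'$ and $\dagger$ for $(M,h_M)$ as well. Thus $s^\dagger$ is a smooth section of the dual of $M$, and $\dbar s^\dagger=(D's)^\dagger$. By Lemma \ref{enoki} below, applied on each stratum, we have
\begin{equation}\label{kill}
\dbar s^\dagger\wedge u^\dagger=0\quad\text{on }E_I\setminus Y,\qquad\text{for all } I \text{ and all }u\in P^\bullet(E_I).
\end{equation}
In particular, the function $w:=|s|^2_{h_M}=s\,s^\dagger$ is admissible.

Let $\alpha\in A^q(X,E)$ be a closed form whose class is killed by $s$. Then $s\alpha=\dbar\eta$, where $\eta$ is an $(L+M)$-valued $(n,q-1)$-form with log poles along $E$. We have $s^\dagger\eta\in A^{q-1}(X,E)$ and
$$w\alpha=\dbar(s^\dagger\eta)-\dbar s^\dagger\wedge\eta.$$
The periods of the last term vanish by \eqref{kill}. Hence $\Pi_w(\alpha)=\delta\,\Pi(s^\dagger\eta)$ by \eqref{chain}, and $\alpha$ is exact by Theorem \ref{qis}.
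\end{proof}

\begin{lemma}\label{enoki}
For $(M,h_M)$ as in Theorem \ref{inj}, we have $D's\wedge u=0$ for all $s\in H^0(X,M)$ and all $u\in P^k(X)$.
\end{lemma}

\begin{proof}
We may assume that $k<n$. The $(n-1,n-1)$-form
$$T:=(\ii)^{k^2}\,\omega^{n-k-1}\wedge u\wedge u^\dagger$$
is semi-positive and integrable, and $\theta_L\wedge T=0$ by \eqref{leibniz}. Put $w=|s|^2_{h_M}$. Lemma \ref{residue}, applied to the smooth form $\partial w\wedge\omega^{n-k-1}\wedge u$, gives $\int_X\ii\,\ddbar w\wedge T=0$. Moreover,
$$\ii\,\ddbar w=\ii\,D's\wedge(D's)^\dagger-w\,\ii\,\Theta_{h_M}(M)\geq\ii\,D's\wedge(D's)^\dagger-Cw\,\theta_L.$$
It follows that $\int_X\ii\,D's\wedge(D's)^\dagger\wedge T\leq0$. This integral is a positive multiple of the squared $L^2$ norm of $D's\wedge u$, so the lemma is proved.
\end{proof}

\end{document}
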